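\documentclass[reqno,a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Df}{(-\Delta)^{s}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{Optimal H\"older exponents\\ in the parabolic fractional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The value of an American option on an asset whose price can jump solves an obstacle problem for a parabolic integro-differential operator, see \cite{CT}. When the jumps are those of a symmetric stable process, reversing time leads to the model problem
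\begin{equation}\label{eq:pb}
\left\{
\begin{array}{ll}
\min\{u_t+\Df u,\,u-\psi\}=0&\text{on }(0,\infty)\times\R^n,\\
u(0)=\psi&\text{on }\R^n,
\end{array}
\right.
\qquad s\in(0,1).
\end{equation}
For the stationary version of \eqref{eq:pb}, the optimal regularity of solutions is $C^{1+s}$ \cite{CSS}. Caffarelli and Figalli \cite{CF} obtained the same spatial regularity for the evolution problem: for obstacles of class $C^2$, both $u_t$ and $\Df u$ are $C^{1-s}$ in $x$. In time, they proved that these two functions are logLipschitz if $s\le1/3$. If $s>1/3$, they obtained the H\"older exponent $\frac{1-s}{2s}$ for $\Df u$, and every smaller exponent for $u_t$.

These estimates have since been improved for smoother obstacles, in a way that depends on $s$. Set $s_*:=\frac{\sqrt5-1}{2}$.
\begin{enumerate}
\item[-] $s>1/2$: Barrios, Figalli and Ros-Oton \cite{BFR} showed that $u$ is $C^{1+s}$ in space-time near regular free boundary points. For $\psi\in C^4$, Figalli, Ros-Oton and Serra \cite{FRS} proved global estimates: $u_t\in C^s_t$ if $s<s_*$, and $u_t\in C_t^{\frac{1-s}{s}-\e}$ for all $\e>0$ if $s\ge s_*$. The loss of $\e$ comes from the singular points, where the known bound on $u-\psi$ is $O(r^{2-\e})$. They expected this second estimate to be almost optimal.
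\item[-] $s=1/2$: For $\psi\in C^4$, solutions are $C^{3/2}$ in space-time \cite{FRS}.
\item[-] $s<1/2$: For compactly supported $\psi\in C^{2,1}$, Ros-Oton and Torres-Latorre \cite{RT} proved that solutions are $C^{1,1}$ for positive times.
\end{enumerate}
The papers \cite{FRS,RT} also cover more general kernels. For obstacles depending on time we refer to \cite{ACM}.

Here we find the best exponents in the theorem of Caffarelli and Figalli, for every $s\in(0,1)$ and under their original assumptions. In particular, for $s\ge s_*$ we prove the scale invariant endpoint estimate
\begin{equation}\label{eq:endpoint}
|u_t(t,x)-u_t(t',x)|\le C(n,s)\,\|D^2\psi\|_{L^\infty(\R^n)}\,|t-t'|^{\frac{1-s}{s}}\qquad\forall\,t,t'\ge0,
\end{equation}
and for all $s>1/2$ we show that $u-\psi=O(r^2)$ at singular points. We then prove that, when $n\ge2$, none of our exponents can be raised, even if all the derivatives of $\psi$ are bounded. This confirms the expectation of \cite{FRS}.

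\section{Description of the results and structure of the paper}

\subsection{Preliminary definitions}
We write $L:=\Df$. Its kernel is $K(y)=c_{n,s}|y|^{-n-2s}$, and its heat kernel satisfies
\begin{equation}\label{eq:heat}
p_t(y)\asymp t\,\bigl(t^{1/(2s)}+|y|\bigr)^{-n-2s}.
\end{equation}
We set $\jx:=\max\{1,|x|\}$, $\hat y:=y/|y|$, and $Q_r:=(-r^{2s},0]\times B_r$.

For $a,b\in(0,1]$, we denote by $C^{a,b}_{t,x}([t_1,t_2]\times\R^n)$ the space of bounded functions $g$ with $|g(t,x)-g(t',x')|\le C(|t-t'|^a+|x-x'|^b)$. Thus the exponent $1$ means Lipschitz. As in \cite{CF}, $g\in C^{a,b}_{t,x}((0,T]\times\R^n)$ means that this holds on $[t_1,T]\times\R^n$ for all $t_1>0$.

We always make the assumptions of \cite{CF}, namely
\begin{equation}\label{eq:H}
\psi\in C^2(\R^n),\qquad \int_{\R^n}\frac{|\psi|}{\jx^{n+2s}}+\|\nabla\psi\|_{L^\infty}+\|D^2\psi\|_{L^\infty}+\|L\psi\|_{C^{1-s}}<\infty,
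\end{equation}
and $u$ is the viscosity solution of \eqref{eq:pb}. We use the notation
$$
C_0:=\|D^2\psi\|_{L^\infty},\quad f:=-L\psi,\quad v:=u-\psi,\quad w:=u_t,\quad \mu:=u_t+Lu,\quad h:=-Lu=w-\mu,
$$
$$
\Lambda_t:=\{v(t)=0\},\qquad \Omega_t:=\{v(t)>0\},\qquad\Omega:=\{v>0\},\qquad d(t,x):=\dist(x,\Lambda_t).
$$
A constant is universal if it depends only on $n$ and $s$.

\subsection{The main results}
Define $\alpha,\beta,\gamma$ by the following table:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&\alpha&\beta&\gamma\\ \hline
0<s\le1/3&1&1-s&1\\
1/3<s\le1/2&\frac{1-s}{2s}&1-s&\frac{1-s}{2s}\\
1/2<s<1&\min\bigl\{s,\frac{1-s}{s}\bigr\}&\min\{s,2-2s\}&1-s
\end{array}
$$

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$ and let $\psi$ satisfy \eqref{eq:H}. Then, for every $T>0$,
$$
u_t\in C^{\alpha,\beta}_{t,x}((0,T]\times\R^n),\qquad \Df u\in C^{\gamma,1-s}_{t,x}((0,T]\times\R^n).
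$$
If $s>1/2$ the same is true on $[0,T]\times\R^n$, and there is a universal constant $C$ such that
\begin{equation}\label{eq:main}
|u_t(t,x)-u_t(t',x)|\le C\,C_0\,T^{\frac{1-s}{s}-\alpha}\,|t-t'|^\alpha\qquad\forall\,t,t'\in[0,T].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $s\in(0,1)$. There is an obstacle $\psi\in C^\infty(\R^n)$, bounded together with each of its derivatives, for which all the following seminorms over $[1/2,2]\times\R^n$ are infinite (here $a\le1$):
$$
[u_t]_{C^a_t}\ (a>\alpha),\qquad[u_t]_{C^a_x}\ (a>\beta),\qquad[Lu]_{C^a_t}\ (a>\gamma),\qquad[Lu]_{C^a_x}\ (a>1-s).
$$
\end{theorem}

For $s>1/2$, Theorem \ref{thm:main} rests on the following description of the solution near an arbitrary free boundary point. The growth is at most quadratic down to a certain scale, below which the point is regular.

\begin{theorem}\label{thm:dich}
Let $s>1/2$, $C_0\le1$, $t_0>0$, and $x_0\in\p\Lambda_{t_0}$. There exists $\bar r\in[0,t_0^{1/(2s)}]$ such that, with $C$ universal,
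\begin{equation}\label{eq:quad}
\sup_{B_r(x_0)}v(t_0)\le Cr^2\qquad\forall\,r\ge\bar r,
\end{equation}
and, if $\bar r>0$,
\begin{equation}\label{eq:reg}
C^{-1}\bar r^{1-s}d^{1+s}\le v\le C\bar r^{1-s}d^{1+s},\quad w\le C\bar r^{2-3s}d^s\qquad\text{in }[t_0,t_0+\bar r^{2s}]\times B_{\bar r/4}(x_0).
\end{equation}
\end{theorem}

Some comments are in order. The main case of Theorem \ref{thm:main} is $s>1/2$, and \eqref{eq:main} reduces to \eqref{eq:endpoint} when $s\ge s_*$. For $1/3<s\le1/2$ the theorem follows at once from \cite{CF} and the identity $u_t=(Lu)_-$, which appears in \cite{RT}; in that range the new information is Theorem \ref{thm:sharp}. For $s\le1/3$ we remove the logarithm from the estimate of \cite{CF}, which is delicate only at $s=1/3$.

Theorem \ref{thm:sharp} concerns norms over the whole of $\R^n$, as do the estimates of \cite{CF,FRS}. Its obstacle does not have compact support, so there is no conflict with \cite{RT}. The proof also shows that, for $\psi\in C^\infty_c$, none of the listed seminorms can be bounded in terms of a $C^m$ norm of $\psi$. We do not claim optimality for the local regularity of one fixed solution, nor in dimension one.

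\subsection{Structure of the paper}
Section \ref{sect:basic} collects what we need from \cite{CF}, together with some estimates relating the sizes of $v$, $w$ and $\mu$. Theorems \ref{thm:dich} and \ref{thm:main} are proved in Section \ref{sect:proof}, and Theorem \ref{thm:sharp} in Section \ref{sect:sharp}. The appendix contains the facts on linear equations that we use.

\section{Basic properties of solutions}\label{sect:basic}

The following facts are contained in \cite[Theorem 2.1, Lemmas 3.2 and 3.3, Corollary 4.10]{CF}.
\begin{enumerate}
\item[(A1)] $u$ is globally Lipschitz, non-decreasing in $t$, and $D^2u(t)\ge-C_0\,{\rm Id}$.
\item[(A2)] $w$ and $h$ are bounded and belong to $C^{a,1-s}_{t,x}((0,T]\times\R^n)$ for some $a>0$. If $s>1/3$, for $h$ one can take $a=\frac{1-s}{2s}$.
\item[(A3)] For $t>0$, $\|\mu(t)\|_{C^{1-s}(\R^n)}$ is bounded in terms of the norms in \eqref{eq:H} and of $\|v(t)\|_{L^\infty}$.
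\end{enumerate}
In particular the sets $\Lambda_t$ decrease, $v(t)+C_0|x|^2$ is convex, and $u(t)\in C^{1+s}_{\rm loc}$, so that $Lu$ can be evaluated pointwise. For $t>0$ we have $w,\mu\ge0$, $w=0$ on $\Lambda_t$, and $\mu=0$ on $\overline{\Omega_t}$. Hence
\begin{equation}\label{eq:parts}
w=h_+,\qquad\mu=h_-.
\end{equation}
By interior regularity, $w$ and $\nabla u$ are classical solutions of $(\p_t+L)\phi=0$ in $\Omega$. We also recall that $[f]_{C^{2-2s}}\le CC_0$ if $s>1/2$, while $f$ is bounded and Lipschitz if $s<1/2$.

We use the maximum principle in the following form: a bounded continuous function which is non-positive at the initial time, and is a subsolution of $\p_t+L$ wherever it is positive, is non-positive. For $x\in\Lambda_t$ we set
$$
J(t,x):=\int w(t,x+y)K(y)\,dy\in[0,\infty].
$$

\begin{lemma}\label{lem:basic}
Let $0<t'<t$.
\begin{enumerate}
\item[(i)] $w(t)\le p_{t-t'}*w(t')$, $\ w(t)\le p_t*f_+$, and $\int_0^tp_\tau*f\,d\tau\le v(t)\le\int_0^tp_\tau*f_+\,d\tau$.
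\item[(ii)] If $x\in\Lambda_t$, then $f(x)\le0$ and $\mu(t',x)-\mu(t,x)=\int_{t'}^tJ(\tau,x)\,d\tau$. In particular $\mu$ is non-increasing in time.
\item[(iii)] If $B_\delta(y_0)\subset\Omega_{t'}\cap B_R$, then
$$
\int_{B_\delta(y_0)}w(t)\ge c\,e^{-C(t-t')}\int_{t'}^t\int w(\tau,y)\jy^{-n-2s}\,dy\,d\tau,
$$
where $c,C>0$ depend only on $n,s,\delta,R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first inequality and the bounds on $v$ follow from the maximum principle, since $v_t+Lv=f+\mu$. The function $v(t+\theta)-v(t)$ is a subsolution where it is positive, so it is at most $p_t*v(\theta)$. Dividing by $\theta$ and letting $\theta\to0$ gives the second inequality.

(ii) The non-negative functions $v(t)$ and $v(t)-v(t')$ vanish at $x$. Hence $f(x)=h(t,x)+Lv(t,x)\le0$, and $\mu(t',x)-\mu(t,x)=\int(v(t)-v(t'))(x+y)K(y)\,dy$.

(iii) Fix a non-zero $\zeta\in C^\infty_c(B_\delta(y_0))$ with $\zeta\ge0$. Since $-L\zeta$ is continuous and positive on $\{\zeta=0\}$, we have $-L\zeta+C\zeta\ge c\jy^{-n-2s}$ for $C$ large. It remains to integrate the identity $\frac{d}{d\tau}\int w\zeta=-\int wL\zeta$.
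\end{proof}

Unless $u\equiv\psi$, (i) and (iii) imply that $w(t)\not\equiv0$ for every $t>0$. The next two lemmas concern a single time slice.

\begin{lemma}\label{lem:E}
Fix $t>0$ and $x_0\in\R^n$, and set
$$
E(r):=r^{-2s}\sum_{j\ge1}2^{-j(1+2s)}\sup_{B_{2^jr}(x_0)}v(t)+\osc_{B_r(x_0)}f+C_0r^{2-2s}.
$$
There is a universal constant $C$ such that:
\begin{enumerate}
\item[(i)] if $x_0\in\Lambda_t$, then $\fint_{B_r(x_0)}w(t)\le CE(r)$;
\item[(ii)] if $B_{r/2}(x_0)$ meets $\Omega_t$, then $\sup_{B_r(x_0)}\mu(t)\le CE(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $x_0=0$ and omit $t$. With a radial cut-off, write $K=K_1+K_2$, where $K_1\ge0$ is supported in $B_r$, $\int K_2\le Cr^{-2s}$, and $|\nabla K_2|\le C(r+|y|)^{-n-2s-1}$. Then $h=h_1+h_2$, with
$$
h_1(x)=\frac12\int\bigl(v(x+y)+v(x-y)-2v(x)\bigr)K_1\,dy,\qquad h_2(x)=f(x)+\int\bigl(v(x+y)-v(x)\bigr)K_2\,dy.
$$
We have $\osc_{B_r}h_2\le CE(r)$ and, by semiconvexity, $h_1\ge-CC_0r^{2-2s}$ on $\R^n$. Testing $h_1$ against a cut-off function at scale $r$ then gives $\fint_{B_r}|h_1|\le CE(r)$.

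If $0\in\Lambda_t$ then $h(0)\le0$. So $h_2\le CE(r)$ at $0$, hence in $B_r$, and (i) follows.

Let now $x_1\in B_{r/2}\cap\Omega_t$ and $m:=\sup_{B_{2r}}v$. The maximum of $v-4m|x-x_1|^2/r^2$ over $\overline{B_{2r}}$ is positive, so it is attained at some $\bar x\in\Omega_t\cap B_r$. At this point $h\ge0$ and $h_1\le Cmr^{-2s}$. Thus $h_2\ge-CE(r)$ at $\bar x$, hence in $B_r$, and (ii) follows.
\end{proof}

Semiconvexity makes $h$ almost $(1-s)$-superharmonic, a fact exploited in \cite{CF} through the extension problem. We use it through the Poisson kernel $\mathcal P_r$ of $(-\Delta)^{1-s}$, see \eqref{eq:green}.

\begin{lemma}\label{lem:green}
If $t>0$ and $0\in\Lambda_t$, then, with universal constants,
$$
c\,r^{-2s}\sup_{B_{r/4}}v(t)\le h(t,0)-\int\mathcal P_r(0,y)h(t,y)\,dy+CC_0r^{2-2s}.
$$
\end{lemma}
\begin{proof}
The function $\tilde v:=v(t)+C_0|x|^2$ is convex, non-negative, and vanishes at $0$. Therefore
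$$
\Delta\tilde v(B_{2r/3})\ge\int_{\p B_{r/2}}\p_\nu\tilde v\ge\frac2r\int_{\p B_{r/2}}\tilde v\ge c\,r^{n-2}\sup_{B_{r/4}}\tilde v.
$$
Moreover $(-\Delta)^{1-s}h=\Delta u\ge\Delta\tilde v-3nC_0$ in the sense of distributions. We conclude by applying \eqref{eq:green} to mollifications of $h$.
\end{proof}

By (A3), $h(t,0)-\int\mathcal P_rh\le\int\mathcal P_r\,(\mu-\mu(t,0))\le Cr^{1-s}$. So the lemma gives back the estimate
\begin{equation}\label{eq:1+s}
v\le Cd^{1+s},
\end{equation}
with $C$ depending on the same quantities as in (A3).

The next result reduces regularity in time to a growth estimate at contact points.

\begin{lemma}\label{lem:time}
Let $a\in(0,1]$. Assume that, whenever $t,\theta>0$ and $t+\theta\le3T$,
$$
|v(\theta)-\theta f_+|\le H\theta^{1+a}\quad\text{on }\R^n,\qquad v(t+\theta)\le H\theta^{1+a}\quad\text{on }\Lambda_t.
$$
Then, setting $w(0):=f_+$, we have $|w(t)-w(t')|\le C_aH|t-t'|^a$ for all $t,t'\in[0,T]$.
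\end{lemma}
\begin{proof}
Fix $\theta\le T$. The function $\phi:=v(t+2\theta)-2v(t+\theta)+v(t)$ solves $(\p_t+L)\phi=0$ in $\Omega$. For $t\le T$ it satisfies $|\phi|\le CH\theta^{1+a}$ at $t=0$ and outside $\Omega$, hence everywhere. So the quotients $q_\theta(t):=(v(t+\theta)-v(t))/\theta$ satisfy
$$
|q_\theta(t+\theta)-q_\theta(t)|=2|q_{2\theta}(t)-q_\theta(t)|\le CH\theta^a.
$$
Summing over dyadic values of $\theta$ gives $|q_\theta-w|\le C_aH\theta^a$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:w}
Let $s>1/2$, $t_0>0$, $x_0\in\Lambda_{t_0}$, $N\ge C_0$, and $r\ge0$. If $\sup_{B_\rho(x_0)}v(t_0)\le N\rho^2$ for all $\rho\ge r$, then
$$
w(t,x)\le CN\bigl(r+|x-x_0|+(t-t_0)_+^{1/(2s)}\bigr)^{2-2s}\qquad\forall\,t>0,\ x\in\R^n,
$$
with $C$ universal.
\end{lemma}
\begin{proof}
Call $R$ the quantity in parentheses; we may assume $R>0$. Since $f(x_0)\le0$ and $2-2s<2s$, Lemma \ref{lem:basic}(i) and \eqref{eq:heat} give
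\begin{equation}\label{eq:short}
w(t,x)\le CC_0\bigl(|x-x_0|+t^{1/(2s)}\bigr)^{2-2s}.
\end{equation}
This settles the case $t\le R^{2s}$. Otherwise $t':=t-R^{2s}\in(0,t_0]$, so $x_0\in\Lambda_{t'}$ and $v(t')\le v(t_0)$. Lemma \ref{lem:E}(i) yields $\fint_{B_\rho(x_0)}w(t')\le CN\rho^{2-2s}$ for all $\rho\ge R$, and we conclude from $w(t)\le p_{R^{2s}}*w(t')$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We assume $s>1/2$ until Subsection \ref{sub:small}. As in \cite{FRS}, the plan is to show that a solution which grows too fast at a free boundary point is close to $(x\cdot e)_+^{1+s}$ at some scale. At the quadratic rate compactness alone cannot give this, because convex quadratic polynomials are possible limits, and their coefficients could drift to infinity over many scales. In Subsection \ref{sub:monot} we exclude such a drift, as long as the contact set is thin, by means of a monotonicity formula. In Subsection \ref{sub:thick} we show that a thick contact set forces flatness at a smaller scale, and in Subsection \ref{sub:flat} that flatness improves. Unlike \cite{BFR,FRS} we never use semiconvexity in time, which is why $C^2$ obstacles suffice.

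We call a solution \emph{centered} if, after a translation, its initial time is negative and $0\in\p\Lambda_0$. Subtracting an affine function, we also assume $\psi(0)=|\nabla\psi(0)|=0$. Note that $h(0,0)=0$. The rescalings
$$
v^{r,N}(t,x):=\frac{v(r^{2s}t,rx)}{Nr^2},\qquad v^r:=v^{r,1},
$$
are again centered, with $C_0$ replaced by $C_0/N$.

A sequence $v_k$ of centered solutions is \emph{admissible} if $C_{0,k}\to0$ and $v_k(0,x)\le A\jx^2$ for some constant $A$. By semiconvexity and Lemmas \ref{lem:E} and \ref{lem:w}, for $t\le0$ we then have
\begin{equation}\label{eq:adm}
|\nabla v_k(t,x)|\le C\jx,\qquad w_k(t,x)+\mu_k(0,x)\le C\jx^{2-2s}.
\end{equation}
So, along a subsequence, $v_k(0)$ converges locally uniformly to a convex function $V\ge0$, which we call the \emph{limit}. We say that $V$ is \emph{thick} if $V\not\equiv0$ and $\{V=0\}$ has non-empty interior. We record three facts.
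\begin{enumerate}
\item[(B1)] If $V\not\equiv0$, the initial times tend to $-\infty$. This follows by integrating \eqref{eq:short}.
\item[(B2)] If $V\equiv0$, then $h_k(0)\to0$ in $L^1_{\rm loc}$, by Lemma \ref{lem:E}.
\item[(B3)] If $V\not\equiv0$ is not thick, then the convex set $\{V=0\}$ is negligible, so $\mu_k(0)\to0$ a.e.
\end{enumerate}

\subsection{Quadratic growth: a monotonicity formula}\label{sub:monot}

The idea of following the quadratic part of a solution across scales comes from work on local problems, see \cite{ALS}. The norm in which we measure it is suggested by Monneau's formula \cite{M}.

Let $\kappa:=n+2-2s$, let $c_\circ>0$ be as in \eqref{eq:grad}, and set
$$
\Theta(y):=\kappa\,\hat y\otimes\hat y-{\rm Id},\qquad\omega(z):=\min\{1,(\log_3z)_+\},\qquad\mathcal A:=B_3\setminus B_1.
$$
Note that $\tr\Theta=2-2s$. To a centered solution we associate the symmetric matrices
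$$
P(r):=-c_\circ\int\Theta(y)\,\omega(|y|/r)\,\frac{h(0,y)}{|y|^\kappa}\,dy.
$$
Since $h(0)$ is bounded and continuous, $P$ is of class $C^1$, $P(r)\to0$ as $r\to\infty$, and
\begin{equation}\label{eq:P'}
P'(1)=\frac{c_\circ}{\log3}\int_{\mathcal A}\Theta(y)\,\frac{h(0,y)}{|y|^\kappa}\,dy.
\end{equation}
Replacing $v$ by $v^r$ turns $P(\cdot)$ into $P(r\,\cdot)$. Expanding the kernel of \eqref{eq:grad} for large $|y|$, we get
$$
\nabla u(0,x)=P(1)x+\int\mathcal R(x,y)h(0,y)\,dy,
$$
where $\mathcal R(x,\cdot)$ is locally integrable and $O(|y|^{-\kappa-1})$ at infinity. Hence $\mathcal R(x,\cdot)$ is integrable against $\jy^{2-2s}$, and \eqref{eq:adm} gives:
\begin{enumerate}
\item[(B4)] Along an admissible sequence, $P_k(1)$ is bounded. If $P_k(1)\to P_\infty$ and $h_k(0)\to0$ in $L^1_{\rm loc}$, then $V(x)=\frac12P_\infty x\cdot x$.
\end{enumerate}

For $\eta\in(0,1)$, consider the following scalar product on symmetric matrices:
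$$
\langle X,Y\rangle_\eta:=\tr(XY)+\frac{1-\eta}{2-2s}\,\tr X\,\tr Y.
$$
The corresponding norms are equivalent, uniformly in $\eta$. Let $\Pi$ be the nearest point projection onto the cone of non-negative matrices for this scalar product, and set
$$
\Phi(r):=\|\Pi P(r)\|_\eta^2.
$$
As for any closed convex cone, $X\mapsto\|\Pi X\|^2_\eta$ is $C^1$ with gradient $2\Pi X$. Also $\|\Pi X\|_\eta\le\|X\|_\eta$, and $\langle X-\Pi X,{\rm Id}\rangle_\eta\le0$, that is, $\tr X\le\tr\Pi X$. Since $\langle X,\Theta(y)\rangle_\eta=\kappa X\hat y\cdot\hat y-\eta\tr X$, from \eqref{eq:P'} we obtain
\begin{equation}\label{eq:monot}
\Phi'(1)=\frac{2c_\circ}{\log3}\int_{\mathcal A}\bigl(\kappa\,X\hat y\cdot\hat y-\eta\tr X\bigr)\,\frac{w(0,y)-\mu(0,y)}{|y|^\kappa}\,dy,\qquad X:=\Pi P(1).
\end{equation}
The contribution of $w$ will be non-negative because $w$ cannot concentrate near the kernel of $X$. That of $\mu$ will be either negligible, or non-negative because $\mu$ does concentrate there.

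\begin{proposition}\label{prop:thick}
Let $v_k$ be an admissible sequence with $v_k(0,x)\le\jx^2$ and $\sup_{B_1}v_k(0)=1$. Then there are $r_k\ge1$ such that a subsequence of $v_k^{r_k}$ has a thick limit.
\end{proposition}
\begin{proof}
Every sequence $v_k^{r_k}$ with $r_k\ge1$ is admissible with $A=1$. Suppose that none of them has a thick limit along any subsequence.

\textit{Step 1: a scale at which $\Phi_k'<0$.} Every limit of $v_k^4$ satisfies $\sup_{B_{1/4}}V=1/16$. The kernel
$$
k_*(y):=\mathcal P_1(0,y)-c_*\,\omega(|y|)|y|^{-\kappa}
$$
is non-negative, locally integrable, and $O(|y|^{-\kappa-2})$ at infinity. Let $\tilde\mu_k$ be the function $\mu$ associated to $v_k^4$. Lemma \ref{lem:green}, applied to $v_k^4$ with $r=1$, gives
$$
\frac c{16}\le\frac{c_*}{c_\circ(2-2s)}\tr P_k(4)+\int k_*\,\tilde\mu_k(0)+CC_{0,k}.
$$
The integral tends to $0$ by (B3) and \eqref{eq:adm}. So, for $k$ large, $\tr P_k(4)$ is bounded below by a positive universal constant, and hence so is $\Phi_k(4)$. Since $\Phi_k(\infty)=0$, there is $r_k\ge4$ with $\Phi_k(r_k)\ge\Phi_k(4)/2$ and $\Phi_k'(r_k)<0$. Thus
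\begin{equation}\label{eq:rk}
|P_k(r_k)|\ge c_1,\qquad\Phi_k'(r_k)<0.
\end{equation}
Here $r_k$ depends on $\eta$, but $c_1>0$ is universal.

\textit{Step 2: a Harnack inequality for $w$.} There is $\delta>0$ such that $\sup_{B_1}v_k^r(0)\ge\delta$ for all large $k$ and all $r\ge1$ with $|P_k(r)|\ge c_1$. Indeed, otherwise we would find a limit $V$ which vanishes on $B_1$. By (B2) and (B4) it cannot vanish identically, so it would be thick.

Let $v$ be any of these functions $v_k^r$. As $v(0)+C_0|x|^2$ is convex, for $k$ large there is $y_0\in\p B_2$ with $v(0,y_0)\ge\delta/2$. By \eqref{eq:adm}, $v>0$ on $[-\delta',0]\times B_{\delta'}(y_0)$ for some $\delta'\in(0,1/2)$ depending only on $n,s,\delta$. Set
$$
I:=\int_{-\delta'}^0\int w(t,y)\jy^{-n-2s}\,dy\,dt.
$$
Averaging $w(0)\le p_{|t|}*w(t)$ over $t\in(-\delta',-\delta'/2)$ gives
\begin{equation}\label{eq:harnack}
\sup_{B_R}w(0)\le C(R,\delta)\,I\qquad\forall\,R\ge1.
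\end{equation}
Let $X$ be a non-negative matrix, and $e$ a unit eigenvector for its largest eigenvalue. The ball $B_{\delta'}(y_0)\subset\mathcal A$ contains a ball $B'$ of radius $\delta'/4$ on which $|y\cdot e|\ge\delta'/2$, and so $X\hat y\cdot\hat y\ge c(\delta)\tr X$. By Lemma \ref{lem:basic}(iii), $\int_{B'}w(0)\ge c(\delta)I$. Together with \eqref{eq:harnack}, this allows us to fix $\eta>0$, depending only on $n,s,\delta$, such that
\begin{equation}\label{eq:good}
\int_{\mathcal A}\bigl(\kappa\,X\hat y\cdot\hat y-\eta\tr X\bigr)\frac{w(0,y)}{|y|^\kappa}\,dy\ge c(\delta)\,I\,\tr X\qquad\forall\,X\ge0.
\end{equation}

\textit{Step 3: conclusion.} With this $\eta$, take $r_k$ as in \eqref{eq:rk} and rename $v_k^{r_k}$ as $v_k$. Along a subsequence, $v_k(0)\to V\not\equiv0$, $P_k(1)\to P_\infty\ne0$, and $I_k\to I_\infty$. By (B3), $\mu_k(0)\to0$ in $L^1_{\rm loc}$. Set $X_k:=\Pi P_k(1)$.

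If $I_\infty>0$, the contribution of $\mu_k$ to \eqref{eq:monot} is $o(1)\tr X_k$. So \eqref{eq:good} gives $\Phi_k'(1)\ge0$ for $k$ large.

If $I_\infty=0$, then $h_k(0)\to0$ in $L^1_{\rm loc}$ by \eqref{eq:harnack}, and $V=\frac12P_\infty x\cdot x$ by (B4). Hence $P_\infty\ge0$ and $X_k\to P_\infty$. On $\mathcal A\cap\{v_k(0)=0\}$ we have $X_k\hat y\cdot\hat y=o(1)$ uniformly, while $\tr X_k\to\tr P_\infty>0$. So for $k$ large the contribution of $\mu_k$ to \eqref{eq:monot} is non-negative, and by \eqref{eq:good} we get again $\Phi_k'(1)\ge0$.

Both cases contradict \eqref{eq:rk}.
\end{proof}

\subsection{From a thick contact set to flatness}\label{sub:thick}

Let $\ell(x)=\xi\cdot x+\tau$, with $1/2\le|\xi|\le2$ and $|\tau|\le1$. A centered solution is \emph{$\e$-flat with profile $\ell$} if its initial time is smaller than $-1$ and
\begin{equation}\label{eq:flat}
|v(0,x)-\ell(x)_+^{1+s}|\le\e\jx^2,\qquad w\le\e^2\jx\quad\text{on }[-1,0]\times\R^n,\qquad C_0\le\e^2.
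\end{equation}
We will use the classification of stationary blow-ups from \cite[Section 4]{CRS}, in the form of \cite[Proposition 2.7 and Remark 2.3]{FRS}:
\begin{enumerate}
\item[(C)] Let $V\ge0$ be convex, with $0\in\p\{V>0\}$ and $|\nabla V|\le C\jx^q$ for some $q<1$. If $L(V-V(\cdot-z))\le0$ in $\{V>0\}$ for all $z\in\R^n$, then $V=c\,(x\cdot e)_+^{1+s}$ for some $c>0$ and $|e|=1$.
\end{enumerate}

\begin{proposition}\label{prop:flat}
Let $v_k$ be an admissible sequence with thick limit $V$, and let $\e>0$. There are $\rho\in(0,1)$, $N\ge1$ and a unit vector $e$ such that $v_k^{\rho,N}$ is $\e$-flat with profile $e\cdot x$ for infinitely many $k$.
\end{proposition}
\begin{proof}
Let $Z$ be the interior of $\{V=0\}$. By \eqref{eq:adm} and (B1) we may assume that $v_k\to v_\infty$ locally uniformly in $(-\infty,0]\times\R^n$, and that $-h_k(0)\rightharpoonup g$ weakly$^*$ in $L^\infty_{\rm loc}$. Since $2s>1$, we can pass to the limit in $-\nabla h_k=L\nabla u_k$, and we get
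\begin{equation}\label{eq:g}
\nabla g=L\nabla V\qquad\text{in the sense of distributions.}
\end{equation}

\textit{Step 1: each $z\in Z$ has a neighborhood in which $\mu_k(0)\ge c_z>0$ for $k$ large.} Let $\zeta\in C^\infty_c(Z)$ be non-negative. For $t<0$,
$$
\int h_k(0)\zeta=\int h_k(t)\zeta-\int\bigl(v_k(0)-v_k(t)\bigr)L\zeta\le\int w_k(t)\zeta+C|t|.
$$
Averaging over $t\in(-\theta,0)$, the left hand side is at most $\theta^{-1}\int v_k(0)\zeta+C\theta$. Letting $k\to\infty$ and then $\theta\to0$, we find $g\ge0$ in $Z$. By \eqref{eq:g}, $g$ is smooth in $Z$ and $\Delta g=-K*\Delta V<0$ there, since $\Delta V$ is a non-zero non-negative measure. Hence $g>0$ in $Z$.

Fix $z\in Z$. If $B_{r/2}(z)$ meets $\{v_k(0)>0\}$ for infinitely many $k$, Lemma \ref{lem:E}(ii) gives
$$
g(z)\le Cr^{-2s}\sum_{j\ge1}2^{-j(1+2s)}\sup_{B_{2^jr}(z)}V\le C_zr,
$$
because only the terms with $2^jr\ge\dist(z,\p Z)$ contribute. This is false for $r$ small. For such $r$ and $k$ large we have $v_k(0)=0$ in $B_{r/2}(z)$. The functions $\mu_k(0)=-f_k-K*v_k(0)$ are then equicontinuous in $B_{r/4}(z)$, so they converge uniformly to $g$ there. This proves the claim. Since $\mu_k(0,0)=0$, it also shows that $0\notin Z$.

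\textit{Step 2: finite speed and non-degeneracy.} Fix $z\in Z$. By Step 1 and Lemma \ref{lem:basic}(ii), there is $\rho_0\in(0,1)$ such that $\mu_k(t,x+z)\ge c$, and in particular $v_k(t,x+z)=0$, for $(t,x)\in Q_{\rho_0}$ and $k$ large. Consider
$$
S_k(t,x):=u_k(t,x+z)-u_k(t,x)-z\cdot\nabla u_k(t,x)+C_{0,k}|z|^2.
$$
By semiconvexity $S_k\ge0$ everywhere. Moreover,
$$
(\p_t+L)S_k=\mu_k(t,x+z)\ge c\quad\text{in }Q_{\rho_0}\cap\{v_k>0\},\qquad S_k\le-z\cdot\nabla v_k+o(1)\quad\text{in }Q_{\rho_0}.
$$
Lemma \ref{lem:comp}, rescaled and applied to $w_k$ and $S_k$, gives a constant $C_1$ independent of $k$ such that
\begin{equation}\label{eq:speed}
w_k\le-C_1z\cdot\nabla v_k+o(1)\qquad\text{in }Q_{\rho_0/2}.
\end{equation}
Integrating along lines, we get $v_\infty(t,x)\ge V(x-C_1tz)$ in the closure of a smaller cylinder $Q_{\rho_1}$.

Since $0\notin Z$, there is a unit vector $\nu$ with $V>0$ in $\{x\cdot\nu>0\}$. Fix $q\in(s,1)$ and $\delta\in(0,1)$, and set
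$$
l:=(x-C_1tz)\cdot\nu-\delta,\qquad\phi:=l_+^q.
$$
For $k$ large, $v_k>0$ in $Q_{\rho_1}\cap\{\phi>0\}$. In this set, by \eqref{eq:1D} and since $2s>1$,
$$
(\p_t+L)\phi\le Cl^{q-1}-c\,l^{q-2s}\le C.
$$
So Lemma \ref{lem:comp} gives $\phi\le CS_k$ in $Q_{\rho_1/2}$, with $C$ independent of $k$ and $\delta$. We take $t=0$, and let $k\to\infty$ and then $\delta\to0$. This yields $(x\cdot\nu)_+^q\le C|\nabla V|$ a.e. near $0$. By convexity,
\begin{equation}\label{eq:nondeg}
m(\rho):=\sup_{B_\rho}V\ge c\rho^{1+q}\qquad\text{for $\rho$ small.}
\end{equation}

\textit{Step 3: a second blow-up.} Fix $q'\in(q,1)$. By \eqref{eq:nondeg} there are $\varrho_j\to0$ such that $m(\rho)/\rho^{1+q'}\le m(\varrho_j)/\varrho_j^{1+q'}$ for $\varrho_j\le\rho\le1$, and $N_j:=m(\varrho_j)/\varrho_j^2\to\infty$. The convex functions $V(\varrho_jx)/m(\varrho_j)$ are bounded by $\jx^{1+q'}$ in $B_{1/\varrho_j}$. Along a subsequence they converge to a convex function $V_*$, with $0\le V_*\le\jx^{1+q'}$ and $\sup_{B_1}V_*=1$.

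Set $v_{k,j}:=v_k^{\varrho_j,N_j}$. Outside $B_{1/\varrho_j}$ we have $v_{k,j}(0,x)\le A|x|^2/N_j$. Therefore
\begin{equation}\label{eq:close}
\lim_{j\to\infty}\limsup_{k\to\infty}\,\sup_x\,\jx^{-2}|v_{k,j}(0,x)-V_*(x)|=0.
\end{equation}
In particular, for $j$ large and $k\ge k(j)$, $|\nabla v_{k,j}|\le C\jx$ for $t\le0$. We use \eqref{eq:speed} where $|\varrho_jx|<\rho_0/2$, and \eqref{eq:adm} elsewhere. After increasing $k(j)$ we obtain
\begin{equation}\label{eq:slow}
\p_tv_{k,j}\le C\varrho_j^{2s-1}\jx\qquad\text{on }[-1,0]\times\R^n,
\end{equation}
with $C$ independent of $j$ and $k$.

Thus $V_*$ is the limit of an admissible diagonal sequence whose time derivatives tend to $0$. The corresponding function $g_*$ is then non-negative and vanishes in $\{V_*>0\}$. By \eqref{eq:g}, $L(V_*-V_*(\cdot-y))=g_*-g_*(\cdot-y)\le0$ in that set, for every $y$. Step 1, applied to the diagonal sequence, shows that $0$ is not interior to $\{V_*=0\}$. So (C) gives $V_*=(x\cdot e)_+^{1+s}$. The result follows from \eqref{eq:close} and \eqref{eq:slow} by fixing $j$ large.
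\end{proof}

\subsection{Improvement of flatness}\label{sub:flat}

We linearize by compactness, in the spirit of \cite{DS}. Since $2s>1$, the time derivative is of lower order and the linearized problem is elliptic.

\begin{lemma}\label{lem:improve}
There are universal constants $C$ and $\e_0,\rho\in(0,1/4)$ with the following property. Let $v$ be $\e$-flat with profile $\ell=\xi\cdot x+\tau$, where $\e\le\e_0$. Then:
\begin{enumerate}
\item[(i)] $v(0)=0$ in $B_3\cap\{\ell\le-C\e^{1/(1+s)}\}$. This does not use that $0\in\p\Lambda_0$.
\item[(ii)] $|\tau|\le C\e^{1/(1+s)}$.
\item[(iii)] If $2/3\le|\xi|\le3/2$, then $\rho^{-1-s}v(\rho^{2s}t,\rho x)$ is $(\e/2)$-flat, with a profile whose slope $\xi'$ satisfies $|\xi'-\xi|\le C\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Unless a time is indicated, we work at $t=0$. Set $V:=\ell_+^{1+s}$. By \eqref{eq:1D}, $L\nabla V=\nabla\mu_V$, where $\mu_V:=c_s|\xi|^{2s}\ell_-^{1-s}$ and $c_s>0$. Let $\chi\in C_c^\infty(B_8)$ equal $1$ on $B_7$, and set $\phi:=\chi(u-V)/\e$. Since $|\psi|\le\e^2|x|^2$, we have $|\phi|\le C$ and
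\begin{equation}\label{eq:lin}
L\phi=\frac{\mu-w-\mu_V}{\e}+g\qquad\text{in }B_6,
\end{equation}
where $\nabla g=\nabla K*[(1-\chi)(u-V)/\e]$. All derivatives of $g$ of positive order are universally bounded in $B_6$, because $2<1+2s$. In the unit ball centered at $4\xi/|\xi|$ we have $\ell\ge1/2$, so $v>0$ and $\mu=\mu_V=0$. Testing \eqref{eq:lin} there shows that $|g|\le C$ as well.

(i) Suppose that $v(x_1)>0$, where $x_1\in B_3$ and $\ell(x_1)\le-4\delta$ for some $\delta\in(0,1]$. In $B_\delta(x_1)$ we have $\ell\le-2\delta$ and $v\le C\e$. For $C'$ large, the maximum of $v-C'\e|x-x_1|^2/\delta^2$ over this ball is attained at some $\bar x\in B_{\delta/2}(x_1)\cap\Omega_0$. At this point $L\phi\ge-C\delta^{-2s}$, whereas \eqref{eq:lin} gives $L\phi\le C-c\,\delta^{1-s}/\e$. Hence $\delta^{1+s}\le C\e$.

(ii) Since $0\in\p\Lambda_0$, the lower bound on $\tau$ follows from (i), and the upper bound from $v(0,0)=0$.

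(iii) We choose $\rho$ below. It suffices to show that, given $\e_k$-flat solutions with $\e_k\to0$, the conclusion holds along a subsequence. We may assume $\xi_k\to\xi$, and $\tau_k\to0$ by (ii). Set $\delta_k:=C\e_k^{1/(1+s)}$.

In $B_3$ we have the following. Where $\phi_k>C\e_k$ we have $v_k>0$, so $L\phi_k\le C$. Where $\phi_k<-C\e_k$ we have $V_k>0$, so $L\phi_k\ge-C$. Finally $|\phi_k|\le C\e_k$ on $\{\ell_k\le-\delta_k\}$, by (i). Corollary \ref{cor:barrier}, applied at the points of $\{\ell_k=-\delta_k\}\cap B_2$, gives
$$
|\phi_k|\le C(\xi\cdot x)_+^s+o(1)\qquad\text{in }B_1.
$$
On compact subsets of $B_3\cap\{\xi\cdot x>0\}$ we have $L\phi_k=g_k+O(\e_k)$ for $k$ large, so interior estimates apply. Hence, along a subsequence, $\phi_k\to\phi$ uniformly in $B_1$ and weakly$^*$ in $L^\infty(\R^n)$. The limit vanishes in $B_1\cap\{\xi\cdot x\le0\}$, and $L\phi$ is smooth in the other half of $B_1$, with universal bounds. By \eqref{eq:bdry} there is an affine function $\lambda$, with universally bounded coefficients, such that
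$$
|\phi-(1+s)\lambda\,(\xi\cdot x)_+^s|\le C|x|^2\qquad\text{in }B_1.
$$
Set $\ell_k':=\ell_k+\e_k\lambda$. The functions $\bigl((\ell_k')_+^{1+s}-(\ell_k)_+^{1+s}\bigr)/\e_k$ are bounded by $C\jx^{1+s}$, and converge locally uniformly to $(1+s)\lambda\,(\xi\cdot x)_+^s$. Therefore
$$
|v_k(0)-(\ell_k')_+^{1+s}|\le\e_k\bigl(C|x|^2+o(1)\bigr)\qquad\text{on }\R^n.
$$
After rescaling, the right hand side becomes $\e_k(C\rho^{1-s}|x|^2+o(1))$. The new profile is $\ell_k'(\rho x)/\rho$, and its constant term tends to $0$.

Next, $w_k$ vanishes on $[-1,0]\times(B_3\cap\{\ell_k\le-\delta_k\})$, because the contact sets decrease. By Corollary \ref{cor:barrier}, $w_k\le C\e_k^2(|x|+\delta_k)^s$ in $Q_{1/4}$. With \eqref{eq:flat}, this gives $w_k\le C\e_k^2\rho^s\langle x/\rho\rangle$ on $[-\rho^{2s},0]\times\R^n$ for $k$ large. So the rescaled time derivative is at most $C\rho^{2s-1}\e_k^2\jx$. Finally, $C_0$ is multiplied by $\rho^{1-s}$.

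All the constants $C$ above are universal, so it suffices to fix $\rho$ with $C\rho^{1-s}+C\rho^{2s-1}\le1/4$.
\end{proof}

\begin{corollary}\label{cor:flat}
There is a universal $\e_1>0$ such that, if $v$ is $\e_1$-flat with profile $e\cdot x$ and $|e|=1$, then
$$
c\,d^{1+s}\le v\le Cd^{1+s},\quad w\le Cd^s\qquad\text{in }[0,1]\times B_{1/4},
$$
with universal constants.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:basic}(i), $w\le C\e_1^2\jx$ on $[-1,1]\times\R^n$. Hence $|v(t)-(e\cdot x)_+^{1+s}|\le C\e_1\jx^2$ for $t\in[0,1]$. Fix such a $t$ and $x\in B_{1/4}\cap\Omega_t$, and let $x_1$ be a nearest point of $\Lambda_t$. By Lemma \ref{lem:improve}(i), $d=|x-x_1|<1/2$. Centered at $(t,x_1)$, the solution is $\e$-flat with $\e=C\e_1$.

If $\e_1$ is small we can iterate Lemma \ref{lem:improve}(iii). At scale $\rho^j$ the solution is $2^{-j}\e$-flat with some profile $\ell_j$, and the slopes satisfy $|\xi_j-\xi_\infty|\le C2^{-j}\e$. Define $\sigma\in(0,1)$ by $\rho^\sigma=2^{-1/(1+s)}$. Parts (i) and (ii) of the lemma, used at all these scales, give
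$$
\Lambda_t-x_1\supset\{y\in B_1:\ \xi_\infty\cdot y\le-C|y|^{1+\sigma}\}.
$$
The same inclusion holds at earlier times, so Corollary \ref{cor:barrier} yields $w(t,x)\le Cd^s$.

Now choose $j$ with $\rho^{j+1}<d\le\rho^j$, and set $y:=(x-x_1)/\rho^j$. The ball $B_\rho(y)$ does not meet the rescaled contact set. So Lemma \ref{lem:improve}(i) gives $\ell_j(y)\ge\rho/2-C\e^{1/(1+s)}\ge\rho/4$. For $\e_1$ small, flatness then gives $c\le\rho^{-j(1+s)}v(t,x)\le C$.
\end{proof}

\subsection{Optimal regularity for $s>1/2$}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Center the solution at $(t_0,x_0)$, and set $M(r):=r^{-2}\sup_{B_r}v(0)$. We claim that there is a universal $k$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $M\le k$ on $(0,\infty)$;
\item[(b)] there are $\bar r>0$ and $N\in[1,k^2]$ such that $M\le k^2$ on $[\bar r,\infty)$, and $v^{\bar r,N}$ is $\e_1$-flat with a profile $e\cdot x$, $|e|=1$.
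\end{enumerate}
This proves the theorem. In case (a) we take $\bar r=0$. In case (b), flatness implies $\bar r^{2s}<t_0$, and \eqref{eq:reg} is Corollary \ref{cor:flat} rescaled.

Suppose that, for each $k$, both alternatives fail for some $v_k$. Since $M_k(\infty)=0$, there is a largest $\hat r_k$ with $M_k(\hat r_k)=k$. The sequence $v_k^{\hat r_k,k}$ satisfies the assumptions of Proposition \ref{prop:thick}. Combining it with Proposition \ref{prop:flat}, we find $r_k\ge1$, $\rho\in(0,1)$ and $N\ge1$ such that $v_k^{\bar r_k,kN}$ is $\e_1$-flat with a profile $e\cdot x$ for infinitely many $k$, where $\bar r_k:=\rho r_k\hat r_k$. Moreover $M_k\le k\rho^{-2}$ on $[\bar r_k,\infty)$. So (b) holds for some large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $s>1/2$]
If $C_0=0$ then $u\equiv\psi$. So we may assume $C_0=1$.

\textit{$\bullet$ Regularity of $w$ in time.} We check the assumptions of Lemma \ref{lem:time} with $a=\alpha$ and $H=CT^{\frac{1-s}s-\alpha}$. By Lemma \ref{lem:basic}(i) and the bound on $[f]_{C^{2-2s}}$, we have $|v(\theta)-\theta f_+|\le C\theta^{1/s}\le H\theta^{1+\alpha}$.

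Let now $x\in\Lambda_t$ and $r:=\theta^{1/(2s)}$. Let $x_0$ be a point of $\p\Lambda_t$ nearest to $x$, let $\delta:=|x-x_0|$, and let $\bar r$ be given by Theorem \ref{thm:dich} at $(t,x_0)$.

Suppose that $\max\{\delta,r\}\ge\bar r/4$. Then $\sup_{B_R(x)}v(t)\le CR^2$ for all $R\ge r$. Indeed, either $R\le\delta$ and the supremum is zero, or $4R\ge\bar r$ and $B_R(x)\subset B_{4R}(x_0)$. The same bound is trivial if $\Lambda_t=\R^n$. Lemma \ref{lem:w} then gives $v(t+\theta,x)\le C\theta r^{2-2s}=C\theta^{1/s}$.

Otherwise \eqref{eq:reg} holds on $[t,t+\theta]\times\{x\}$. So $Y:=v(\cdot,x)/\bar r^2$ satisfies $\bar r^{2s}Y'\le CY^{s/(1+s)}$ and $Y(t)=0$. Since $\theta\le\bar r^{2s}\le3T$ and $\alpha\le s$,
$$
v(t+\theta,x)\le C\bar r^2\Bigl(\frac\theta{\bar r^{2s}}\Bigr)^{1+s}\le C\bar r^2\Bigl(\frac\theta{\bar r^{2s}}\Bigr)^{1+\alpha}\le H\theta^{1+\alpha}.
$$
This proves \eqref{eq:main}. From now on, constants may depend on $T$ and on the norms in \eqref{eq:H}.

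\textit{$\bullet$ Regularity of $w$ in space.} Let $x\in\Omega_t$ with $d=d(t,x)\le1$, and apply Theorem \ref{thm:dich} at a nearest contact point. If $d\ge\bar r/4$, Lemma \ref{lem:w} gives $w\le Cd^{2-2s}$. If $d<\bar r/4$, then $w\le C\bar r^{2-2s}(d/\bar r)^s\le C\bar r^{2-2s-\beta}d^\beta$. As $w$ is bounded, we conclude that $w\le Cd^\beta$ for $t\le T$.

Hence, for $C$ large, $w(t,x+z)-w(t,x)-C|z|^\beta$ can be positive only if both $x$ and $x+z$ belong to $\Omega_t$. It is non-positive at $t=0$, since $f_+\in C^\beta$. The maximum principle gives $[w(t)]_{C^\beta}\le C$.

\textit{$\bullet$ Regularity of $Lu=\mu-w$.} We have $\alpha,\beta\ge1-s$. By (A3), it remains to prove that $\mu\in C^{1-s}_t$. Let $\mu(t,x)>0$ and $\delta:=\dist(x,\Omega_t)$. We claim that
\begin{equation}\label{eq:muJ}
\mu(t,x)^{\frac s{1-s}}J(t,x)\le C.
\end{equation}
This is clear if $\delta\ge1$. Otherwise take $x_0$ and $\bar r$ as in the first step, and set $R:=\max\{\delta,\bar r\}\le C$. By Theorem \ref{thm:dich} and Lemma \ref{lem:w}, in $B_r(x_0)$ we have
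$$
\begin{array}{lll}
v(t)\le CR^{1-s}r^{1+s},&\quad w(t)\le CR^{2-3s}r^s&\quad\text{if }\delta\le r\le R,\\[2pt]
v(t)\le Cr^2,&\quad w(t)\le Cr^{2-2s}&\quad\text{if }r\ge R.
\end{array}
$$
Lemma \ref{lem:E}(ii) gives $\mu(t,x)\le CR^{1-s}\delta^{1-s}$. Since $w(t)=0$ in $B_\delta(x)$, we also get $J(t,x)\le CR^{2-3s}\delta^{-s}$. So the left hand side of \eqref{eq:muJ} is at most $CR^{2-2s}\le C$.

By Lemma \ref{lem:basic}(ii), \eqref{eq:muJ} says that $\mu^{1/(1-s)}$ is Lipschitz in time. Hence $\mu\in C_t^{1-s}$.
\end{proof}

\subsection{Optimal regularity for $s\le1/2$}\label{sub:small}

\begin{proof}[Proof of Theorem \ref{thm:main} for $s\le1/2$]
The spatial regularity is in (A2). If $1/3<s\le1/2$, the regularity in time follows from (A2) and \eqref{eq:parts}. If $s\le1/3$, it is enough to prove that
\begin{equation}\label{eq:J}
J(t_0,x_0)\le C\qquad\text{for }0<t_0\le3T,\ x_0\in\Lambda_{t_0}.
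\end{equation}
Indeed, $\mu$ is then Lipschitz in time by Lemma \ref{lem:basic}(ii). Since $p_\theta\le C\theta K$, Lemma \ref{lem:basic}(i) gives $w(t_0+\theta,x_0)\le C\theta$. Also $|v(\theta)-\theta f_+|\le C\theta^2$, because $f$ is bounded and Lipschitz and $2s<1$. So Lemma \ref{lem:time} applies with $a=1$.

To prove \eqref{eq:J}, take $x_0=0$ and set
$$
m(r):=r^{-1-s}\sup_{B_r}v(t_0),\qquad\bar m(r):=r^s+\sum_{j\ge1}2^{-js}m(2^jr).
$$
By \eqref{eq:1+s}, $m\le C$. By Lemma \ref{lem:E}(i),
\begin{equation}\label{eq:avg}
\fint_{B_r}w(t)\le Cr^{1-s}\,\bar m(r)\qquad\text{for }0<t\le t_0,\ r\le1.
\end{equation}
If $s<1/3$ then $1-s>2s$, and \eqref{eq:J} follows by summing over dyadic annuli.

Let $s=1/3$, so that $1-s=2s$. We show that a large value of $J$ makes the contact set retreat quickly, which in turn makes $m$ decay; a similar mechanism underlies \cite{RT}. Let $N$ be a large constant, and suppose that $J(t_0,0)>N$. Since $w$ is bounded, there is $r_0\in(0,1)$ with $\int_{|y|>r_0}w(t_0)K=N$. By \eqref{eq:heat} and Lemma \ref{lem:basic}(i), for all positive $t\in[t_0-r_0^{2s},t_0]$,
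$$
N\le Cr_0^{-2s}\bigl(p_{r_0^{2s}}*w(t_0)\bigr)(0)\le Cr_0^{-2s}\bigl(p_{r_0^{2s}+t_0-t}*w(t)\bigr)(0)\le CJ(t,0).
$$
Let $r\le r_0$ and $\theta:=C_1r^{2s}/N$, where $C_1\le N$. If $\theta<t_0$, Lemma \ref{lem:basic}(ii) gives $\mu(t_0-\theta,0)\ge cC_1r^{1-s}$. By (A3) we can fix $C_1$, independently of $N$, so that $\mu(t_0-\theta)>0$ in $B_r$. In every case, then, $v((t_0-\theta)_+)=0$ in $B_r$. Integrating \eqref{eq:avg} in time, we get $\fint_{B_r}v(t_0)\le Cr^{1+s}\bar m(r)/N$. By semiconvexity,
$$
m(r/2)\le\frac CN\,\bar m(r)+Cr^{1-s}\qquad\forall\,r\le r_0.
$$
If $N$ and $C_2$ are large, it follows by induction that $m(2^{-i}r_0)\le C_22^{-is/2}$ for all $i\in\mathbb Z$. Indeed, this is clear for $i\le0$. If it holds up to $i\ge0$, then $\bar m(2^{-i}r_0)\le CC_22^{-is/2}$, and the last inequality gives it for $i+1$. Finally, by \eqref{eq:avg},
$$
J(t_0,0)\le N+C\sum_{i\ge0}\bar m(2^{-i}r_0)\le C,
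$$
which is \eqref{eq:J}.
\end{proof}

\section{Optimality of the exponents}\label{sect:sharp}

Let $n\ge2$. We give two examples in which a seminorm becomes very large at late times, and then bring them to time $1$ by scaling. We say that one of the seminorms in Theorem \ref{thm:sharp} is \emph{uncontrolled} if there are times $T_k\to\infty$ and obstacles $\Psi_k$, bounded in $C^m(\R^n)$ for each $m$, for which this seminorm over $[T_k-1,T_k+1]\times\R^n$ is at least $e^{\sqrt{T_k}}$ (possibly infinite).

We will use the following remark. If $\phi\ge0$ is bounded, vanishes outside a fixed ball, and satisfies $\phi(t+1)\le p_1*\phi(t)$, then $\phi\le Ce^{-\lambda t}$, where $\lambda>0$ depends only on $n$, $s$ and the ball.

\subsection{A slowly moving free boundary}

\begin{proposition}\label{prop:slow}
The seminorm $[w]_{C^a_x}$ is uncontrolled for $a>\max\{s,1-s\}$, and so is $[w]_{C^a_t}$ for $a>\max\{s,\frac{1-s}{2s}\}$. If $s>1/2$, then $[Lu]_{C^a_x}$ and $[Lu]_{C^a_t}$ are uncontrolled for $a>1-s$.
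\end{proposition}
\begin{proof}
The function $\bar\Psi:=(1+|x|^2)^{s-n/2}$ satisfies $L\bar\Psi=c(1+|x|^2)^{-s-n/2}>0$. Fix $r_1<1/2$ with $\Delta\bar\Psi<0$ in $\overline{B_{2r_1}}$. Let $\zeta\in C_c^\infty(B_1)$ be radial, non-negative, zero in $B_{r_1}$, convex in $B_{2r_1}$, and equal to $2$ on $\p B_{2r_1}$. We take the obstacle $\Psi:=\bar\Psi-\zeta$.

The solution is radial, and $p_t*\Psi\le u\le\bar\Psi$. Hence $v$ is bounded, $\Omega_t\subset B_1\setminus B_{r_1}$, and $w\le Ce^{-\lambda t}$. Since $p_t*\Psi\to0$, we have $\p B_{2r_1}\subset\Omega_t$ for $t$ large. For such $t$, the largest ball $\overline{B_{R(t)}}$ contained in $\Lambda_t$ has radius in $[r_1,2r_1)$, and $\mu(t)=0$ on its boundary. Since $w(t)\not\equiv0$, Lemma \ref{lem:basic}(ii) shows that $R$ is not constant on any interval.

Fix $b>1-s$, let $T$ be large, and suppose that
\begin{equation}\label{eq:hyp}
w\le e^{2\sqrt T}d^{\,b}\qquad\text{on }[T,T+1]\times\R^n.
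\end{equation}
Interpolating with the exponential decay, we find $b'\in(1-s,2-2s)$ such that $w(t,y)\le e^{-cT}(|y|-R(t))_+^{b'}$. In $B_{R(t)}$ we have $(-\Delta)^{1-s}h=\Delta\Psi\le-c$, and $h\le w$ outside. Because $1-s<b'<2-2s$, the integral $\int\mathcal P_R(x,y)(|y|-R)^{b'}dy$ is at most $C(R-|x|)^{1-s}$. So, for $T$ large, \eqref{eq:green} gives
\begin{equation}\label{eq:hopf}
\mu(t,x)\ge c\,(R(t)-|x|)_+^{1-s}\qquad\text{on }[T,T+1]\times\R^n.
\end{equation}
It follows that $\mu$ is neither $C^a_x$ nor $C^a_t$ on this set, for any $a>1-s$. The first assertion is clear. For the second, let $t'<t$ and $|x|=R(t)$. Then $c\,(R(t')-R(t))^{1-s}\le\mu(t',x)-\mu(t,x)$, so $R$ would be H\"older continuous with exponent greater than $1$, hence constant.

If $s>1/2$, the proof of Theorem \ref{thm:main} gives $w\le CT^Cd^\beta$ up to time $T+1$. So \eqref{eq:hyp} holds with $b=\beta>1-s$. Since $\mu=(Lu)_+$, this proves the last sentence of the statement.

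Now let $s$ be arbitrary and $b>\max\{s,1-s\}$. We claim that \eqref{eq:hyp} fails for all large $T$. Otherwise $w\le C_Td^{\,b''}$ for some $b''\in(s,2s)$. At a contact point at distance $\delta>0$ from $\Omega_t$ we then have $J\le C_T\delta^{b''-2s}$, and $\mu\le C\delta^{1-s}$ by (A3). By Lemma \ref{lem:basic}(ii), $\mu^{(1+s-b'')/(1-s)}$ is Lipschitz in time. So $\mu\in C^a_t$ with $a=\frac{1-s}{1+s-b''}>1-s$, which we have just excluded. The claim follows, and with it the assertion on $[w]_{C^a_x}$.

Finally, suppose that $[w]_{C^a_t}\le H:=e^{\sqrt T}$ on $[T-1,T+1]\times\R^n$. For $t\in[T,T+1]$ and $\theta:=(w(t,x)/2H)^{1/a}\le1$ we have $v(t,x)\ge\theta\,w(t,x)/2$. Since $v$ is bounded, \eqref{eq:1+s} holds uniformly in time, and we get $w\le CHd^{\,b}$ with $b=\frac{(1+s)a}{1+a}$. If $a>\max\{s,\frac{1-s}{2s}\}$ then $b>\max\{s,1-s\}$, and this contradicts the claim for $T$ large.
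\end{proof}

\subsection{A disappearing component of the contact set}

\begin{proposition}\label{prop:ext}
Let $s>1/2$. Then $[w]_{C^a_t}$ is uncontrolled for $a>\frac{1-s}s$, and $[w]_{C^a_x}$ is uncontrolled for $a>2-2s$.
\end{proposition}
\begin{proof}
Let $\chi\in C_c^\infty(B_3)$, with $0\le\chi\le1$ and $\chi=1$ in $B_2$. For $\delta\in[0,1]$ we take the obstacle $\Psi_\delta:=-(\delta+|x|^2)\chi$. All constants below are independent of $\delta$. We have $\Psi_\delta\le u\le0$, and both $-u$ and $w$ are subsolutions supported in $B_3$. So $|u|+w\le Ce^{-\lambda t}$. For $\delta>0$ there is therefore a last time $T=T_\delta$ at which $\Lambda_T$ contains a point $x_0\in\overline{B_1}$.

We claim that $T_\delta\to\infty$ as $\delta\to0$. For $\delta=0$ the origin is always a contact point, so $\mu(t,0)>0$ for all $t>0$ by Lemma \ref{lem:basic}(ii). As $\delta\to0$ the solutions converge uniformly, and the functions $\mu$ converge in the sense of distributions. Since they vanish in $(T_\delta,\infty)\times B_1$, the claim follows.

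From now on $\delta$ is small. Then $\Lambda_t\cap B_2\subset B_{1/8}$ for $t\ge T-3$. Set
$$
\e:=\int_{T-3}^{T-2}\int w\,dx\,dt\in(0,Ce^{-\lambda T}],\qquad r:=\e^{1/(2-2s)}.
$$
By Lemma \ref{lem:basic}(i) and (iii),
\begin{equation}\label{eq:eps}
\sup_{\R^n}w(t)\le C\e,\qquad\int_{B_2\setminus B_1}w(t)\ge c\,\e\qquad\text{for }t\in[T-1,T+1].
\end{equation}

\textit{Step 1: the size of the contact set.} By continuity $\mu(T)=0$ in $B_1$, so $|Lu(T)|\le C\e$ there. Write $u(T)=u_1+u_2$, where $u_1$ is the Riesz potential of $\mathbf 1_{B_1}Lu(T)$. Then $\|u_1\|_{C^{1,2s-1}}\le C\e$. The function $u_2$ is $s$-harmonic in $B_1$ and uniformly small, so $|D^2u_2|\le1$ in $B_{1/2}$. Since $v(T)$ and its gradient vanish at $x_0$, with \eqref{eq:eps} we get
$$
v(T-\theta,x)\ge\tfrac12|x-x_0|^2-C\e|x-x_0|^{2s}-C\e\theta\qquad\text{for }x\in B_{1/2},\ \theta\in[0,1].
$$
As $\e r^{2s}=r^2$, this implies
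\begin{equation}\label{eq:small}
\Lambda_{T-\theta}\cap B_1\subset B_{\varrho(\theta)}(x_0),\qquad\varrho(\theta):=C_1\sqrt{\e(\theta+r^{2s})}.
\end{equation}

\textit{Step 2: a barrier.} Consider the continuous non-negative supersolution
$$
U(t):=\int_{T-2}^{\min\{t,T\}}\varrho(T-\tau)^{-2s}\,p_{t-\tau}*\mathbf 1_{B_{2\varrho(T-\tau)}(x_0)}\,d\tau.
$$
Since $\e^s=(r^{2s})^{1-s}$, we have $\varrho(\theta)^{2s}\le C(\theta+r^{2s})$. So $\varrho$ is comparable to $\varrho(\theta)$ on $[\theta,\theta+\varrho(\theta)^{2s}]$. By \eqref{eq:small}, it follows that $U(t)\ge c$ on $\Lambda_t\cap B_1$ for $t\in[T-1,T]$. On the other hand, $p_t\le Ct^{-n/(2s)}$ gives, for $A\ge1$,
$$
U(T+Ar^{2s},x_0)\le C\int_0^\infty(1+\vartheta)^{\frac n2-s}(A+\vartheta)^{-\frac n{2s}}\,d\vartheta\le CA^{-(1-s)(\frac n{2s}-1)}.
$$
The last exponent is negative because $n\ge2>2s$.

Let $\zeta\in C_c^\infty(B_{1/2})$, with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/4}$. By \eqref{eq:eps}, for $t\in[T-1,T+1]$ and $x\in\Omega_t\cap B_{1/2}$,
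$$
(\p_t+L)(w\mathbf 1_{B_1})=\int_{\R^n\setminus B_1}w(t,y)K(x-y)\,dy\ge c\,\e.
$$
Hence, for $c_2$ small and $C_2$ large, the function
$$
w\mathbf 1_{B_1}+C_2\e\,U-c_2\e\,(t-T+1)\zeta
$$
is a supersolution in that set. It is non-negative in the rest of $[T-1,T+1]\times\R^n$, and also at $t=T-1$. So it is non-negative everywhere. Fixing $A$ large, we obtain
$$
w(T+Ar^{2s},x_0)\ge\tfrac12c_2\,r^{2-2s},\qquad w(T,x_0)=0.
$$
Thus $[w]_{C^a_t}\ge c\,r^{2-2s-2sa}$. Moreover $w(T+Ar^{2s},x_0)\le C[w(T)]_{C^a_x}r^a$ by Lemma \ref{lem:basic}(i), so $[w]_{C_x^a}\ge c\,r^{2-2s-a}$. Since $r\le Ce^{-cT}$, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

By Propositions \ref{prop:slow} and \ref{prop:ext}, all the seminorms in the statement are uncontrolled. (For those of $Lu$ when $s\le1/2$, recall that $w=(Lu)_-$.) Given $\Psi_k$ and $T_k$, the obstacles
$$
e^{-T_k^{1/4}}\,\Psi_k\bigl(T_k^{1/(2s)}x\bigr)
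$$
tend to zero in every $C^m$, while the seminorm of the corresponding solutions over $[1/2,2]\times\R^n$ tends to infinity.

Suppose that two obstacles are bounded by $1$ and agree in $B_D$. Then their solutions differ by at most $CtD^{-2s}$ in $B_{D/2}$. This follows from the maximum principle, using the barrier $2\zeta(x/D)+CtD^{-2s}$, where $\zeta\ge0$ is smooth, vanishes in $B_{1/2}$, and equals $1$ outside $B_1$. Moreover, our seminorms are lower semicontinuous under bounded and locally uniform convergence of solutions, since $u_t$ and $Lu$ then converge in the sense of distributions.

List the seminorms with rational exponent $a$ in a sequence, each one appearing infinitely often. Multiplying the obstacles above by wide cut-off functions, we find $\psi_m\in C_c^\infty(\R^n)$ with $\|\psi_m\|_{C^m}\le1$ for which the $m$-th seminorm exceeds $m$. For the same reason there is a ball $B_{D_m}$, containing the support of $\psi_m$, such that this remains true for every obstacle which satisfies \eqref{eq:H}, is bounded by $1$, and equals $\psi_m$ in $B_{D_m}$. Choose points $z_m$ for which the balls $B_{D_m}(z_m)$ are at mutual distance at least $1$. Then $\psi:=\sum_m\psi_m(\cdot-z_m)$ has all the required properties.\qed

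\appendix

\section{Some properties of the operators $\Df$ and $\p_t+\Df$}

\subsection{Explicit formulas}

The following formula is classical, see \cite{La}. If $\phi$ is bounded and continuous, and $(-\Delta)^{1-s}\phi$ is bounded in $B_r$, then for $x\in B_r$
\begin{equation}\label{eq:green}
\begin{gathered}
\phi(x)=\int_{B_r}G_r(x,y)(-\Delta)^{1-s}\phi(y)\,dy+\int\mathcal P_r(x,y)\phi(y)\,dy,\\
\mathcal P_r(x,y)=c_*\Bigl(\frac{r^2-|x|^2}{|y|^2-r^2}\Bigr)^{1-s}\frac{\mathbf 1_{\{|y|>r\}}}{|x-y|^n}.
\end{gathered}
\end{equation}
Here $G_r>0$, $\int G_r(x,y)\,dy=c\,(r^2-|x|^2)^{1-s}$, and $G_r(0,\cdot)\ge c\,r^{2-2s-n}$ in $B_{3r/4}$.

In the rest of the appendix $s>1/2$. The gradient of the fundamental solution of $L$ is $-c_\circ y|y|^{-\kappa}$, where $\kappa=n+2-2s$ and $c_\circ>0$ (also when $n=1$). If $\phi\in C^1$ is globally Lipschitz and $L\phi=-h$ is bounded, then
\begin{equation}\label{eq:grad}
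\nabla\phi(x)-\nabla\phi(0)=c_\circ\int\Bigl(\frac{x-y}{|x-y|^\kappa}+\frac y{|y|^\kappa}\Bigr)h(y)\,dy.
\end{equation}
Indeed, the integral converges absolutely and is $O(|x|^{2s-1})$. The difference of the two sides is $s$-harmonic, sublinear, and zero at the origin, so it vanishes by Liouville's theorem.

We also use the one-dimensional identities
\begin{equation}\label{eq:1D}
L(x_+^s)=-c\,|x|^{-s}\mathbf 1_{\{x<0\}}\quad\text{on }\R,\qquad L(x_+^q)=-c_q\,x^{q-2s}\quad\text{for }x>0,\ s<q<2s,
\end{equation}
in which $c$ and $c_q$ are positive.

\subsection{Comparison and boundary regularity}

The next lemma is a variant of a standard argument for nonlocal equations, see for instance \cite{CRS}.

\begin{lemma}\label{lem:comp}
Let $\phi\le\jx$ and $S\ge0$ be continuous on $[-1,0]\times\R^n$. Assume that $(\p_t+L)\phi\le1\le(\p_t+L)S$ holds classically at every point of $Q_1$ where $\phi>0$. Then $\phi\le CS$ in $Q_{1/2}$, with $C$ universal.
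\end{lemma}
\begin{proof}
Fix $(t_1,x_1)\in Q_{1/2}$, and set $b:=A\bigl(t_1-t+\sqrt{1+|x-x_1|^2}-1\bigr)$. For a large universal $A$, we have $b\ge\jx$ at the points of $[-1,t_1]\times\R^n$ outside $Q_1$. Since $2s>1$, $|(\p_t+L)b|\le C_1$. The function $\phi-(C_1+2)S-b$ is thus a strict subsolution wherever it is positive, so it cannot have a positive maximum on $[-1,t_1]\times\R^n$. It remains to evaluate it at $(t_1,x_1)$.
\end{proof}

\begin{corollary}\label{cor:barrier}
Let $\phi\le\jx$ be continuous on $[-1,0]\times\R^n$, with $(\p_t+L)\phi\le1$ in $Q_1\cap\{\phi>0\}$. Suppose that $\phi\le0$ on $[-1,0]\times\Sigma$, where $\Sigma:=\{x\cdot e\le-A|x|^{1+\sigma}\}$, $|e|=1$, $A\ge1$, and $\sigma\in(0,1)$. Then $\phi\le C(n,s,A,\sigma)|x|^s$ in $Q_{1/2}$.
\end{corollary}
\begin{proof}
The set $D:=B_2\setminus\Sigma$ is of class $C^{1,\sigma}$, and $0\in\p D$. By \cite[Proposition 1.1]{RS}, the solution of $LS=1$ in $D$ with $S=0$ outside $D$ is $C^s$ up to the boundary. So $S\le C|x|^s$, and Lemma \ref{lem:comp} applies.
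\end{proof}

Finally, we recall the higher regularity at a flat boundary, see \cite{G,AR}. Let $\phi$ be bounded on $\R^n$, continuous in $B_1$, and zero in $B_1\cap\{x\cdot e\le0\}$. If $L\phi=g$ in $B_1\cap\{x\cdot e>0\}$ with $g$ smooth, then
\begin{equation}\label{eq:bdry}
\bigl\|\phi/(x\cdot e)^s\bigr\|_{C^2(B_{1/2}\cap\{x\cdot e>0\})}\le C\bigl(\|\phi\|_{L^\infty(\R^n)}+\|g\|_{C^3(B_1)}\bigr).
\end{equation}

\end{document}
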